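\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\Zb}{\mathbb{Z}}
\newcommand{\Rb}{\mathbb{R}}
\newcommand{\Cb}{\mathbb{C}}
\newcommand{\Pb}{\mathbb{P}}
\newcommand{\Oc}{\mathcal{O}}
\newcommand{\Wc}{\mathcal{W}}
\newcommand{\CH}{\mathrm{CH}}
\newcommand{\CW}{\widetilde{\mathrm{CH}}{}}
\newcommand{\GW}{\mathrm{GW}}
\newcommand{\LG}{\mathrm{LG}}
\newcommand{\MSL}{\mathrm{MSL}}
\newcommand{\KO}{\mathrm{KO}}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\divi}{div}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{quest}[thm]{Question}
\newtheorem*{thm*}{Theorem}
\theoremstyle{definition}
\newtheorem{cons}[thm]{Construction}
\newtheorem{rem}[thm]{Remark}

\title{Quadratic Steenrod problem at the prime two}
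\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A class in the Chow--Witt group of a smooth variety is a sum of subvarieties weighted by quadratic forms. We ask whether the singularities of such a cycle can be resolved, that is, whether every class is a sum of pushforwards of unramified forms from smooth varieties. Over the complex numbers, Hironaka's theorem gives this after multiplication by $2$. We show that the factor cannot be removed. Over every perfect field of characteristic different from $2$, and in every positive codimension, there is a counterexample on a smooth projective cellular variety. The basic one is a Maslov cycle on a bundle of Lagrangian Grassmannians over $(\Pb^1)^6$. It follows that special linear algebraic cobordism does not surject onto the Chow--Witt ring, even in codimension one over $\Cb$.
\end{abstract}

\maketitle

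\tableofcontents

\section{Introduction}

Steenrod asked which integral homology classes are images of fundamental classes of closed oriented manifolds. Thom found classes that are not \cite{thom}. The failure is limited in two ways. It occurs only at odd primes, since every class has a representable odd multiple \cite{conner-floyd}. It also does not occur for classes of codimension one in an oriented manifold, which are represented by hypersurfaces.

In algebraic geometry, oriented cycles are the subject of the \emph{Chow--Witt groups} $\CW^n(X)$, introduced by Barge and Morel \cite{barge-morel} and developed by Fasel \cite{fasel}. An element is represented by a \emph{quadratic cycle}: a finite sum of subvarieties of codimension $n$, each with a virtual quadratic form over its function field, such that the residues of the forms cancel. Taking ranks gives a map to the Chow group $\CH^n(X)$.

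In characteristic $0$, every ordinary cycle is a combination of images of smooth varieties, because its components can be resolved one at a time \cite{hironaka}. This argument breaks down for quadratic cycles. Residues may cancel between different components or branches, and a form may become ramified along an exceptional divisor.

Let $f\colon V\to X$ be a proper morphism of smooth varieties with $\dim X-\dim V=n$, and let $\omega_f$ be its relative canonical bundle. The group $\CW^0(V,\omega_f)$ consists of the unramified $\omega_f$-valued virtual forms on $V$, and there is a pushforward
\[
f_*\colon \CW^0(V,\omega_f)\to\CW^n(X).
\]
We call a class \emph{representable} if it is a sum of classes $f_*(q)$. If $f$ is \emph{orientable}, meaning that $\omega_f$ is the square of a line bundle, then a choice of square root gives a form of rank one, whose pushforward is the oriented fundamental class of $V$. By allowing all forms $q$, we obtain the most generous version of Steenrod's question.

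\begin{quest}[Quadratic Steenrod problem]\label{quest:main}
Let $X$ be a smooth variety. Is every class in $\CW^n(X)$ representable?
\end{quest}

For $n=0$ there is nothing to prove. In general, resolution of singularities gives the following, which we verify in Section~\ref{subsect:CW}.

\begin{thm*}[Standard]
Let $k$ be a field of characteristic $0$ in which $-1$ is a sum of squares. Then every Chow--Witt class on a smooth $k$-variety becomes representable after multiplication by a power of $2$. If $k$ is algebraically closed, then multiplication by $2$ suffices.
\end{thm*}

Over $\Cb$, the problem is thus concentrated at the prime $2$, where its topological model has a positive answer. We prove that the answer is nevertheless negative, already for divisors.

\begin{thm}[Main theorem]\label{thm:main}
Let $k$ be a perfect field of characteristic different from $2$, and let $n\geq1$ and $d\geq15$. There exist a smooth projective cellular $k$-variety $X$ of dimension $n+d$ and a class $\alpha\in\CW^n(X)$ with the following properties.
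\begin{enumerate}
\item No odd multiple of $\alpha$ is representable.
\item The image of $\alpha$ in $\CH^n(X)/2$ is not a sum of classes $f_*[V]$, where $V$ is a Gorenstein variety of dimension $d$ and $f\colon V\to X$ is proper and orientable.
\end{enumerate}
\end{thm}

By (2), it does not help to allow local complete intersections as sources.

\begin{rem}[Smoothing below the middle dimension]
Koll\'ar and Voisin proved that, on a smooth projective variety in characteristic $0$, the Chow group of cycles of dimension $d$ and codimension $n>d$ is generated by smooth subvarieties \cite{kollar-voisin}. Since $n$ is arbitrary in Theorem~\ref{thm:main}, their theorem does not extend to Chow--Witt groups.
\end{rem}

\subsection{Relation to special linear cobordism and earlier work}

Levine and Morel showed that, in characteristic $0$, the Chow ring of a smooth variety is a quotient of its algebraic cobordism ring \cite{levine-morel}. The cobordism theory that corresponds to Chow--Witt groups is the special linear cobordism $\MSL$ of Panin and Walter \cite{panin-walter:MSL}, and the Thom classes of Chow--Witt theory give maps $\MSL^{2n,n}(X)\to\CW^n(X)$. Our example rules out the quadratic form of the Levine--Morel theorem.

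\begin{cor}\label{cor:MSL}
Over every field of characteristic $0$, there is a smooth projective cellular variety $X$ of dimension $16$ for which $\MSL^{2,1}(X)\to\CW^1(X)$ is not surjective.
\end{cor}

The earlier results closest to Theorem~\ref{thm:main} are the following.
\begin{enumerate}
\item Over $\Rb$, Thom's examples can be carried over to Chow--Witt groups with the real cycle class map \cite{jacobson,HWXZ}; see Section~\ref{subsect:real}. This method needs real points, and gives nothing at the prime $2$ or in codimension one.
\item Benoist and Ottem found cohomology classes on complex varieties that are supported on a subvariety, but do not come from any smooth variety of the same dimension \cite{benoist-ottem}. Their obstructions do not apply to classes of algebraic cycles, whereas ours depends only on the cycle underlying $\alpha$.
\item Totaro identified the first obstruction to lifting a cycle modulo $2$ to a quadratic cycle with the Steenrod square $\mathrm{Sq}^2$ \cite{totaro}. Zibrowius compared the Witt groups of complex cellular varieties with topological $\KO$-theory \cite{zibrowius:cellular}, and studied those of flag varieties through the duality involution on $K_0$ \cite{zibrowius:flag}. We use the same involution as our obstruction.
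\end{enumerate}
We know of no earlier counterexample to Question~\ref{quest:main} at the prime $2$, or over an algebraically closed field.

\subsection{Structure of the argument}

The essential case is $n=1$. On $B=(\Pb^1)^6$ we construct a symplectic bundle $\Wc$ of rank $8$ as a triple tensor product. Let $X_0\to B$ be its bundle of Lagrangian Grassmannians, and let $\Lambda$ be the tautological bundle. There are three steps.
\begin{enumerate}
\item Outside a subset of codimension $4$ in $B$, the sum of $\Wc$ and a hyperbolic bundle has a Lagrangian subbundle. Comparing it with $\Lambda$ gives a Maslov cycle, which is a quadratic divisor that lifts $c_1(\Lambda)$. The excluded subset is too small to affect $\CW^1$.
\item Modulo $2$, the divisor underlying a representable class is $c_1(w)$ for a class $w\in K_0(X_0)$ with $w^\vee=-w$. This follows from Grothendieck duality.
\item The Grothendieck group does see the excluded subset: modulo $2$, the class of $\Wc$ is the class of a point. We deduce that $c_1(w)$ has even degree on a line in a fibre of $X_0\to B$. The degree of $c_1(\Lambda)$ on this line is $-1$.
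\end{enumerate}

\subsection{Conventions}

The field $k$ is perfect and has characteristic different from $2$. A variety is an integral separated $k$-scheme of finite type. It is \emph{cellular} if it is paved by affine spaces. If $f\colon V\to X$ is a morphism from a Gorenstein variety to a smooth variety, then $\omega_f=\omega_V\otimes f^*\omega_X^{-1}$, and the \emph{codimension} of $f$ is $\dim X-\dim V$.

A \emph{Lagrangian} in a vector bundle with a nondegenerate symmetric or alternating form is a subbundle that equals its orthogonal. The projective bundle $\Pb(G)$ parametrizes lines in $G$. We omit pullbacks of vector bundles from the notation.

\section{Background and preliminary results}

Section~\ref{subsect:CW} collects the properties of Chow--Witt groups that we need, and reduces the problem to orientable morphisms. Section~\ref{subsect:K} describes the trace that an orientable morphism leaves in $K$-theory.

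\subsection{Chow--Witt groups}\label{subsect:CW}

Let $X$ be a smooth variety and $L$ a line bundle on $X$. The group $\CW^n(X,L)$ is the cohomology in degree $n$ of a complex whose term in degree $i$ is
\[
\bigoplus_{x\in X^{(i)}}K^{\math{MW}}_{n-i}\big(k(x),\det N_x\otimes L\big),
\]
where $N_x$ is the normal space at $x$ \cite{fasel,morel}. Here $K_0^{\mathrm{MW}}=\GW$ is the Grothendieck--Witt group, $K_{-1}^{\mathrm{MW}}$ is the Witt group, and the differential between them is built from second residue maps. We use the following standard properties.
\begin{enumerate}
\item The group $\CW^n(X,L)$ depends on $L$ only up to squares.
\item There are pullbacks along all morphisms of smooth varieties, and pushforwards along proper ones. The rank map $\rk\colon\CW^n(X,L)\to\CH^n(X)$ commutes with both.
\item Removing a closed subset of codimension at least $n+2$ changes neither $\CW^n$ nor $\CH^n$. This is clear from the shape of the complexes.
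\end{enumerate}

\begin{proof}[Proof of the standard theorem]
Let $h=\langle1,-1\rangle$, and let $\alpha$ be represented by $\sum q_Z[Z]$. Then $h\alpha$ is represented by $\sum\rk(q_Z)\,h[Z]$. The hyperbolic form is unramified for every twist, so $h[Z]$ is a pushforward from a resolution of $Z$. Thus $h\alpha$ is representable. If $-1$ is a sum of squares, then the Witt ring of $k$ is killed by $2^t$ for some $t\geq1$, so that $2^t=2^{t-1}h$ in $\GW(k)$. For algebraically closed $k$ we can take $t=1$.
\end{proof}

\begin{lem}\label{lem:odd}
Let $V$ be a smooth variety. If $\CW^0(V,L)$ contains an element of odd rank, then $L$ is a square.
\end{lem}
\begin{proof}
Choose a nonzero rational section $\sigma$ of $L$, and write the element as $q\otimes\sigma$ with $q\in\GW(k(V))$. Let $\delta\in k(V)^\times$ represent the determinant of $q$. At the generic point of a prime divisor $D$, write $\sigma=g\sigma_D$, where $\sigma_D$ generates $L$. The second residue of $\langle g\rangle q$ along $D$ vanishes by assumption.

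Diagonalizing shows that the rank of the second residue of a form is congruent modulo $2$ to the valuation of its determinant. As $q$ has odd rank, the determinant of $\langle g\rangle q$ is $g\delta$ modulo squares. Hence all coefficients of $\divi(\sigma)+\divi(\delta)$ are even.
\end{proof}

\begin{cor}\label{cor:reduction}
If $\alpha\in\CW^n(X)$ is representable, then $\rk(\alpha)$ is congruent modulo $2$ to a sum of classes $f_*[V]$, with $V$ smooth and $f$ proper and orientable of codimension $n$.
\end{cor}
\begin{proof}
We have $\rk f_*(q)=\rk(q)f_*[V]$. The terms with $\rk(q)$ even vanish modulo $2$, and Lemma~\ref{lem:odd} applies to the others.
\end{proof}

\subsection{Duality on $K_0$}\label{subsect:K}

Taking duals defines a ring involution $w\mapsto w^\vee$ of $K_0(X)$ that commutes with pullbacks.

\begin{lem}\label{lem:duality}
Let $f\colon V\to X$ be a proper orientable morphism of codimension one from a Gorenstein variety to a smooth variety. Then there is a class $w\in K_0(X)$ with $w^\vee=-w$ and $c_1(w)=f_*[V]$.
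\end{lem}
\begin{proof}
Choose a line bundle $M$ with $M^{\otimes2}\cong\omega_f$. The complex $Rf_*M$ is perfect because $X$ is smooth; let $w$ be its class. Since $f^!\Oc_X\simeq\omega_f[-1]$, Grothendieck duality gives
\[
(Rf_*M)^\vee\simeq Rf_*(M^{-1}\otimes\omega_f)[-1]\simeq Rf_*M[-1],
\]
so $w^\vee=-w$.

The complex is supported on $f(V)$, so $c_1(w)$ is the divisor whose coefficients are the alternating sums of the lengths of its cohomology sheaves. If $f(V)$ is a divisor, then $f$ is finite over its generic point, and the coefficient is the degree of $V\to f(V)$. Otherwise both $c_1(w)$ and $f_*[V]$ vanish.
\end{proof}

For a vector bundle $F$ on a smooth variety $Y$, write $\lambda_t(F)=\sum_i[\bigwedge^iF]\,t^i$, and let $F^\circ$ be the complement of the zero section in the total space of $F$. Homotopy invariance, the localization sequence and the Koszul resolution show that pullback induces an isomorphism
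\begin{equation}\label{eq:sphere}
K_0(Y)/\big(\lambda_{-1}(F^\vee)\big)\cong K_0(F^\circ).
\end{equation}

\section{Maslov cycles as quadratic divisors}

Here we attach a quadratic divisor to a pair of Lagrangians. The construction is the algebraic form of Arnold's coorientation of the Maslov cycle \cite{arnold}. For the Maslov index over general rings, see Barge and Lannes \cite{barge-lannes}.

\begin{lem}\label{lem:maslov}
Let $\Wc$ be a symplectic bundle on a smooth variety $X$, and let $\Lambda,\Lambda'\subset\Wc$ be Lagrangians. Then $c_1(\Lambda)+c_1(\Lambda')$ lies in the image of $\rk\colon\CW^1(X)\to\CH^1(X)$.
\end{lem}
\begin{proof}
The Lagrangian $\Lambda$ defines a section of the Lagrangian Grassmannian bundle $\LG(\Wc)\to X$. We can pull back along this section, so it suffices to treat the case where $\Lambda$ is the tautological bundle on $\LG(\Wc)$ and $\Lambda'$ comes from $X$. Consider the map
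\[
\varphi\colon\Lambda\to\Wc/\Lambda'\cong\Lambda'^\vee,
\]
and let $\Sigma$ be the zero scheme of $\det\varphi$.

Near any geometric point of $\LG(\Wc)$, we can choose, \'etale locally on $X$, a Lagrangian that is transverse to both $\Lambda$ and $\Lambda'$. The Lagrangians transverse to it are the graphs of symmetric maps $\Lambda'\to\Lambda'^\vee$, and in this chart $\varphi$ is the generic symmetric matrix. Hence $\Sigma$ is a reduced divisor, of class $-c_1(\Lambda)-c_1(\Lambda')$. Moreover, the locus $\Sigma_2$ where $\varphi$ has corank at least $2$ has codimension at least $3$ in $\LG(\Wc)$, and $\Sigma_1=\Sigma\setminus\Sigma_2$ is smooth.

On $\Sigma_1$, the kernel of $\varphi$ is the line bundle $K=\Lambda\cap\Lambda'$. Its cokernel is $\Wc/(\Lambda+\Lambda')\cong K^{-1}$, since $\Lambda+\Lambda'=K^\perp$. The normal bundle of $\Sigma_1$ is therefore
\[
\big(\det\Lambda'^\vee\otimes\det\Lambda^{-1}\big)|_{\Sigma_1}
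\cong\coker\varphi\otimes(\ker\varphi)^{-1}\cong K^{\otimes-2}.
\]
This is a square, so $\Sigma_1$ has a fundamental class in $\CW^1(\LG(\Wc)\setminus\Sigma_2)$. By property (3) of Section~\ref{subsect:CW}, the class extends to $\LG(\Wc)$, and the extension has rank $[\Sigma]$. Its negative is the required class.
\end{proof}

\section{A cellular counterexample to the quadratic Steenrod problem}

In Section~\ref{subsect:lift} we construct the variety $X_0$ and a quadratic divisor on it. In Section~\ref{subsect:obs} we find the parity condition that this divisor violates. The results of the introduction are deduced in Section~\ref{subsect:end}.

\subsection{Divisor class that lifts to $\CW^1$}\label{subsect:lift}

\begin{cons}\label{cons:X}
Let $S=\Pb^1\times\Pb^1$, and let $p\in S(k)$ be a point with ideal sheaf $I_p$. As $H^2(S,\Oc)=0$, a generator of $\mathcal{E}xt^1(I_p,\Oc)\cong\Oc_p$ lifts to a global extension
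\[
0\to\Oc\xrightarrow{s}E\to I_p\to0.
\]
By Serre's construction, $E$ is locally free of rank $2$ and $s$ vanishes exactly at $p$. We have $\det E\cong\Oc$, so $E$ is symplectic, and
\begin{equation}\label{eq:E}
[E]=2-[\Oc_p]\in K_0(S).
\end{equation}

Let $B=S^3$, and let $(E_i,s_i)$ be the pullback of $(E,s)$ from the $i$th factor. The tensor product of three alternating forms is alternating, so
\[
\Wc=E_1\otimes E_2\otimes E_3
\]
is a symplectic bundle of rank $8$. We set $X_0=\LG(\Wc)$, and denote the tautological Lagrangian by $\Lambda$.
\end{cons}

The variety $X_0$ is smooth and projective of dimension $6+10=16$. It is cellular, because the bundles $E_i$ are trivial on the cells of $B$ and the Lagrangian Grassmannian is cellular.

\begin{prop}\label{prop:lift}
There is a class $\mu\in\CW^1(X_0)$ with $\rk(\mu)=c_1(\Lambda)$.
\end{prop}
\begin{proof}
Let $F=E_1\oplus E_2$. Equip $\bigwedge^2F$ with the symmetric form given by the negative of the wedge product, which takes values in $\det F\cong\Oc$. Then
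\[
\textstyle\bigwedge^2F=(E_1\otimes E_2)\perp(\det E_1\oplus\det E_2),
\]
where the first summand has the tensor product form and the second is a hyperbolic plane. Tensoring with $E_3$, we obtain a symplectic bundle
\[
\textstyle\Wc^+=\bigwedge^2F\otimes E_3=\Wc\perp(E_3\oplus E_3),
\]
in which each copy of $E_3$ is isotropic. On $X_0$, it has the Lagrangian $\Lambda\oplus E_3\oplus0$, whose first Chern class is $c_1(\Lambda)$.

Let $U\subset B$ be the complement of $\{p\}\times\{p\}\times S$. The section $\sigma=(s_1,s_2)$ of $F$ vanishes nowhere on $U$. Hence $\sigma\wedge F\cong F/\Oc\sigma$ is a Lagrangian of $\bigwedge^2F$ over $U$, with trivial determinant. Thus $(\sigma\wedge F)\otimes E_3$ is a second Lagrangian of $\Wc^+$, and its first Chern class is zero.

By Lemma~\ref{lem:maslov}, the class $c_1(\Lambda)$ lifts to $\CW^1$ over the preimage of $U$ in $X_0$. The complement of this preimage has codimension $4$, so the claim follows from property (3) of Section~\ref{subsect:CW}.
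\end{proof}

\subsection{Parity of anti-self-dual classes in $K_0$}\label{subsect:obs}

Let $\pi\in K_0(B)$ be the class of the structure sheaf of the point $(p,p,p)$. The next lemma is a special case of the formula for the characteristic classes of a triple tensor product, known as a formal ternary law \cite{deglise-fasel}. We derive the case that we need.

\begin{lem}\label{lem:lambda}
In $(K_0(B)/2)[t]$ we have
\[
\lambda_t(\Wc)=(1+t)^8+\pi\,t(1+t)^6.
\]
\end{lem}
\begin{proof}
We first compute in the representation ring $\Zb[x,y,z]$ of $\mathrm{SL}_2^3$, where $x,y,z$ are the characters of the three standard representations. Put $T=t+t^{-1}$. If $u=a+a^{-1}$ and $v=b+b^{-1}$ for characters $a,b$ of a torus, then $\lambda_t(u)=t(T+u)$. The two elements $ab+(ab)^{-1}$ and $ab^{-1}+a^{-1}b$ have sum $uv$ and product $u^2+v^2-4$, so
\[
\lambda_t(uv)=t^2\big(T^2+uvT+u^2+v^2-4\big).
\]
In particular, we can write $xy=u+v$, with $u$ and $v$ of the above form and $uv=x^2+y^2-4$. It follows that
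\[
t^{-4}\lambda_t(xyz)=\big(T^2+uzT+u^2+z^2-4\big)\big(T^2+vzT+v^2+z^2-4\big).
\]
The coefficients of this product are polynomials in $z$, $u+v$ and $uv$. Modulo $2$ and $z^2$, it equals
\[
T^4+(u+v)z\,T^3+(u+v)^2T^2+uv(u+v)z\,T+(uv)^2.
\]
Modulo $(2,x^2,y^2,z^2)$, it therefore equals $T^4+xyz\,T^3$.

Now substitute $[E_1],[E_2],[E_3]$ for $x,y,z$. By Eq.~\eqref{eq:E}, we have $[E]\equiv[\Oc_p]$ modulo $2$, and $[\Oc_p]^2=0$. So $x^2$, $y^2$ and $z^2$ map to zero in $K_0(B)/2$, and $xyz$ maps to $\pi$. Finally, $tT\equiv(1+t)^2$ modulo $2$.
\end{proof}

This formula lets us reduce the rank of $\Wc$ to $2$ without changing $K_0$ modulo $2$.

\begin{cons}\label{cons:Y}
Set $Y_4=B$ and $\Wc_4=\Wc$. For $j=4,3,2$, suppose that $\Wc_j$ is a symplectic bundle of rank $2j$ on $Y_j$. Let $Y_{j-1}=\Wc_j^\circ$, let $v_j$ be the tautological nowhere vanishing section of $\Wc_j$ on $Y_{j-1}$, and set
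\[
\Wc_{j-1}=v_j^\perp/\Oc v_j.
\]
We write $Y=Y_1$ and $G=\Wc_1$. The sections $v_j$ determine an isotropic subbundle $J\subset\Wc$ of rank $3$ on $Y$, with $J^\perp/J=G$. The preimage in $J^\perp$ of a line in $G$ is a Lagrangian of $\Wc$. This defines a morphism
\[
g\colon\Pb(G)\to X_0,\qquad g^*\Lambda/J\cong\Oc(-1).
\]
Fix a $k$-point of $Y$, and let $\ell\colon\Pb^1\to X_0$ be the restriction of $g$ to the fibre over it. Then
\begin{equation}\label{eq:deg}
\deg\ell^*c_1(\Lambda)=-1.
\end{equation}
\end{cons}

\begin{lem}\label{lem:Y}
The pullback $K_0(B)/2\to K_0(Y)/2$ is an isomorphism, and it sends $\pi$ to $[G]$.
\end{lem}
\begin{proof}
On $Y_j$ we have $[\Wc]=[\Wc_j]+8-2j$, and hence $\lambda_t(\Wc)=(1+t)^{8-2j}\lambda_t(\Wc_j)$. The polynomial $1+t$ is a nonzerodivisor in $(K_0(Y_j)/2)[t]$, so Lemma~\ref{lem:lambda} gives
\[
\lambda_t(\Wc_j)\equiv(1+t)^{2j}+\pi\,t(1+t)^{2j-2}\pmod 2.
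\]
For $j\geq2$, this vanishes at $t=-1$. As $\Wc_j^\vee\cong\Wc_j$, Eq.~\eqref{eq:sphere} shows that $K_0(Y_j)/2\to K_0(Y_{j-1})/2$ is an isomorphism. For $j=1$, the coefficient of $t$ gives $[G]\equiv\pi$.
\end{proof}

\begin{prop}\label{prop:parity}
If $w\in K_0(X_0)$ satisfies $w^\vee=-w$, then $\deg\ell^*c_1(w)$ is even.
\end{prop}
\begin{proof}
The line bundle $\theta=\Oc(-1,\dots,-1)$ on $B=(\Pb^1)^6$ is a square root of $\omega_B$. For $a\in K_0(B)$, let $\phi(a)\in\Zb/2$ be the parity of $\chi(B,a\cdot\theta)$. By Serre duality and the projection formula,
\begin{equation}\label{eq:phi}
\phi(a^\vee)=\phi(a),\qquad\phi(\pi a)\equiv\rk(a)\pmod2.
\end{equation}
The isomorphism of Lemma~\ref{lem:Y} respects products, duals and ranks. So we may regard $\phi$ as a homomorphism $K_0(Y)\to\Zb/2$ that satisfies Eq.~\eqref{eq:phi} with $[G]$ in place of $\pi$.

Let $\xi=[\Oc(1)]\in K_0(\Pb(G))$. As $\det G$ is trivial, we have $\xi+\xi^{-1}=[G]$. By the projective bundle formula, $g^*w=a+b\xi$ for unique $a,b\in K_0(Y)$. Then
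\[
0=g^*(w+w^\vee)=\big(a+a^\vee+b^\vee[G]\big)+(b-b^\vee)\xi.
\]
Thus $a+a^\vee+b^\vee[G]=0$. Applying $\phi$, we find that $\rk(b)$ is even. On a fibre of $\Pb(G)\to Y$, the class $g^*w$ restricts to $\rk(a)+\rk(b)[\Oc(1)]$, whose degree is $\rk(b)$.
\end{proof}

\subsection{Class in $\CW^n$ that is not representable}\label{subsect:end}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Set
\[
X_1=X_0\times\Pb^{d-15},\qquad X=X_1\times(\Pb^1)^{n-1}.
\]
Let $r\colon X\to X_1$ be the projection, and let $i\colon X_1\to X$ be the section given by a $k$-point of $(\Pb^1)^{n-1}$. Its normal bundle is trivial. We pull the class $\mu$ of Proposition~\ref{prop:lift} back to $X_1$, and define $\alpha\in\CW^n(X)$ as the pushforward of the result along $i$. Then $r_*\rk(\alpha)=c_1(\Lambda)$ in $\CH^1(X_1)$.

Suppose that $\rk(\alpha)\equiv\sum_mf_{m*}[V_m]$ modulo $2$, with $V_m$ Gorenstein and $f_m$ proper and orientable of codimension $n$. The line bundle $\omega_r=\Oc(-2,\dots,-2)$ is a square, so each $r\circ f_m$ is proper and orientable of codimension one. By Lemma~\ref{lem:duality}, there is a class $w\in K_0(X_1)$ with
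\[
w^\vee=-w,\qquad c_1(w)\equiv c_1(\Lambda)\pmod2.
\]
Both properties are preserved by restriction to a fibre $X_0$ over a $k$-point of $\Pb^{d-15}$. This contradicts Proposition~\ref{prop:parity} and Eq.~\eqref{eq:deg}, and proves (2).

Every odd multiple of $\alpha$ has the same image in $\CH^n(X)/2$ as $\alpha$. So (1) follows from (2) and Corollary~\ref{cor:reduction}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:MSL}]
We use two known facts. First, the hermitian $K$-theory spectrum $\KO$ has Thom classes for special linear bundles, which give a unital map $\MSL\to\KO$ \cite{panin-walter:MSL,panin-walter:BO}. The group $\KO^{2,1}(X)$ is generated by perfect complexes $C$ with a symmetric equivalence $C\simeq C^\vee[1]$. In particular, its image in $K_0(X)$ consists of classes with $w^\vee=-w$. Second, in characteristic $0$ the unit map $\GW(k)\to\MSL^{0,0}(k)$ is an isomorphism \cite{yakerson}.

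Suppose that $\mu\in\CW^1(X_0)$ lifts to $\tilde\mu\in\MSL^{2,1}(X_0)$. After base change we may assume that $k$ is algebraically closed, so that $\GW(k)=\Zb$. Let $e\in\Zb$ be the second component of $\ell^*\tilde\mu$ in
\[
\MSL^{2,1}(\Pb^1)=\MSL^{2,1}(k)\oplus\MSL^{0,0}(k).
\]
Maps of spectra respect this decomposition. The map from $\MSL$ to Chow groups is unital, so $e=\pm1$ by Eq.~\eqref{eq:deg}. The map to $K$-theory through $\KO$ is also unital, so the image $w\in K_0(X_0)$ of $\tilde\mu$ satisfies $\deg\ell^*c_1(w)=\pm e$. This contradicts Proposition~\ref{prop:parity}.
\end{proof}

\section{Discussion}

\subsection{Quadratic Steenrod problem at odd primes}\label{subsect:real}

Over a field of characteristic $0$ in which $-1$ is a sum of squares, we now have the answer at every prime: it is positive at odd primes and negative at $2$. Over $\Rb$ it is negative at odd primes too. This is a direct consequence of Thom's example, and we record it for comparison.

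\begin{prop}
For every odd prime $l$, there exist a smooth projective real variety $X$ and a class in $\CW^3(X)$ that has no representable multiple prime to $l$.
\end{prop}
\begin{proof}
Let $N$ be the product of two lens spaces $S^{2l+1}/(\Zb/l)$. Let $u_1,u_2$ be the generators of $H^1(N;\Zb/l)$ coming from the factors, and put $v_i=\beta u_i$. The integral Bockstein $a\in H^3(N;\Zb)$ of $u_1u_2$ satisfies
\[
\beta P^1a=v_1^lv_2-v_1v_2^l\neq0.
\]
On the other hand, $\beta P^1$ kills the pushforward of $1$ along every cooriented map of closed manifolds \cite{thom}.

By the Nash--Tognoli theorem and resolution of singularities, $N\cong X(\Rb)$ for a smooth projective $X$. Let $\mathbf{I}^j$ be the sheaf of $j$th powers of the fundamental ideal of the Witt ring. The signature identifies $H^3(X,\mathbf{I}^j)$ with $H^3(N;\Zb)$ for $j>\dim X$ \cite{jacobson}, and $\CW^3(X)$ surjects onto $H^3(X,\mathbf{I}^3)$. So some class $\alpha\in\CW^3(X)$ has real cycle class $2^ma$, for a suitable $m$.

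The real cycle class map commutes with proper pushforwards \cite{HWXZ}. It therefore sends $f_*(q)$ to an integral combination of the classes of those components of $V(\Rb)$ that are coorientable over $N$. Hence $\beta P^1$ kills the real cycle class of every representable class, and $\alpha$ has the required property.
\end{proof}

\subsection{Cycles of small dimension}

Theorem~\ref{thm:main} is optimal with respect to the codimension. We do not claim that the bound $d\geq15$ on the dimension of the cycle is optimal. Our obstruction relates a divisor to the class $\pi$ of codimension $6$, so one may expect similar examples with $d$ close to $5$. We have neither constructed such examples nor proved a positive result for $1\leq d\leq4$.

\begin{quest}
What is the least $d$ for which some quadratic cycle of dimension $d$ on a smooth projective complex variety is not representable?
\end{quest}

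\end{document}
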